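\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cY{\mathcal{Y}}
\newcommand\bI{\mathbf{I}}
\newcommand\bK{\mathbf{K}}
\newcommand\bP{\mathbf{P}}
\newcommand\bQ{\mathbf{Q}}
\newcommand\bT{\mathbf{T}}
\newcommand\Aone{\mathbb{A}^{1}}
\newcommand\Pone{\mathbb{P}^{1}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\Qlbar{\overline{\mathbb{Q}}_\ell}
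\newcommand\kbar{\overline{k}}
\newcommand\dG{\widehat{G}}
\newcommand\LG{{}^{L}G}
\newcommand\Wa{W_{\mathrm{aff}}}
\newcommand\tilW{\widetilde{W}}
\newcommand\Bun{\mathrm{Bun}}
\newcommand\Hk{\mathrm{Hk}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\IC{\mathrm{IC}}
\newcommand\AS{\mathrm{AS}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\newcommand\ot{\otimes}
\newcommand\bt{\boxtimes}
\newcommand\tbt{\mathbin{\widetilde{\boxtimes}}}
\newcommand\bu{\bullet}
\newcommand\hl{\overleftarrow{h}}
\newcommand\hr{\overrightarrow{h}}
\newcommand\g{\gamma}
\newcommand\s{\sigma}
\newcommand\sss{\subsubsection}

\title[The Jakob--Yun theorem on euphotic automorphic data]{A short proof of the Jakob--Yun theorem on euphotic automorphic data}
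\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14D24, 22E57; Secondary: 20C08}
\keywords{Rigid automorphic data, Hecke operators, module categories, two-sided cells}

\begin{document}

\begin{abstract}
Jakob and Yun attached $\dG$-local systems to euphotic automorphic data, expressed the Hecke operators in terms of them, and described their monodromy at $0$. We give a shorter proof of their theorem. The local systems are read off from matrices with central entries in the internal endomorphism algebra of a simple automorphic sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid automorphic data and local systems}
Let $G$ be a split almost simple group over a finite field. Heinloth, Ng\^o and Yun \cite{HNY} constructed $\dG$-local systems on $\Gm$ from sheaves on a moduli stack of $G$-bundles on $\Pone$. They imposed so much equivariance that only one simple perverse sheaf survives on each component, and these sheaves are then forced to form a Hecke eigensheaf. Yun developed this into a general method \cite{Yun14} and applied it to epipelagic representations \cite{Yun16}.

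Jakob and Yun \cite{JY} introduced the wider class of \emph{euphotic} automorphic data. For such a datum several simple sheaves may survive on one component, and the Hecke operators may mix them. The main theorem of \cite{JY} extracts local systems nonetheless. The aim of this paper is to reach that theorem by a shorter route.

\subsection{The main theorem}
A euphotic automorphic datum $(\bP_\infty,\psi,\chi,\bQ_0)$ determines a category $\cP=\cP(\psi,\chi)$ of equivariant perverse sheaves on $\Bun=\Bun_G(\bQ_0,\bP_\infty^{++})_{\kbar}$. The definitions are recalled in \S\ref{ss:data}. Write $\cP^{ss}$ for the subcategory of semisimple objects, and $\bT_V$ for the Hecke operator attached to $V\in\Rep(\dG)$.

\begin{theorem}[{\cite[Theorem 1.4.1]{JY}}]\label{th:main}
For every euphotic automorphic datum of the split group $G$, the following hold.
\begin{enumerate}
\item The set of isomorphism classes of simple objects of $\cP$ is finite. Every object of $\cP$ is a clean extension from the locally closed substack $\cY\subset\Bun$ of \S\ref{sss:strata}.
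\item There is a finite decomposition $\cP^{ss}=\bigoplus_{\s\in\Sigma}\cP_\s$ into Hecke-stable subcategories. For each $\s$ there is a semisimple $\dG$-local system $E_\s$ on $\mathbb{G}_{m,\kbar}$, with automorphism group $\dG_\s$, and an $E_2$-action $\bu$ of $\Rep(\dG_\s)$ on $\cP_\s$, such that
\begin{equation}\label{eq:hecke}
\bT_V(\cA)\cong\bigoplus_E E\bt\big([E_\s(V):E]\bu\cA\big)
\end{equation}
functorially in $V\in\Rep(\dG)$ and $\cA\in\cP_\s$. Here $E$ runs over the irreducible local systems on $\mathbb{G}_{m,\kbar}$, and $[E_\s(V):E]=\Hom(E,E_\s(V))$.
\item Each $E_\s$ is tame at $0$ with unipotent monodromy. Lusztig's bijection matches its unipotent class with the two-sided cell $c_\bQ\subset\Wa$ of the longest element $w_\bQ$ of the Weyl group $W_\bQ$ of $\bQ_0$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with the original proof}
The main saving is in part (2). In \cite{JY} it rests on a classification of factorizable module categories, which occupies Appendix A there. That appendix constructs a moduli scheme of homomorphisms between reductive groups, presents its coordinate ring by generators and relations, and verifies the relations on excursion operators by diagram chases. It then removes the nilpotents and builds the action $\bu$ morphism by morphism.

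We start from the other end. The Hecke translates of one simple sheaf are equivariant modules over an associative algebra $A$, so monodromy acts on them by matrices over $A$. A one-line computation shows that the entries are central. The ring $R$ that they generate already acts, so there are no relations to verify. A dimension count gives $\Spec R=\dG/\dG_\s$, and $\bu$ is the tensor product over $R$. Only Hecke modifications at one and two points are used.

Next, all exactness statements come from one elementary fact: the map $\Hk\to\Bun\times\Bun$ is affine on bounded pieces. Determinant line bundles are not needed.

Finally, the proof of part (3) in \cite{JY} refers to \cite[\S4.11--4.18]{Yun16}, with the input that the Hecke operators at $0$ are exact on all of $\cP$. We give the whole argument, and we need exactness only on one well-chosen sheaf. This also avoids a step of \cite{JY} that seems to require $\bQ_0=\bP_0$; see Remark \ref{r:gap}.

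\subsection{Earlier work}
We use no result of \cite{JY}, but \S\ref{s:sheaves} keeps several of its ideas: the stabilizer argument for cleanness, the use of the decomposition theorem, and the reduction to the neutral component. Deducing exactness from affineness goes back to \cite{HNY}.

The description of a module category by an internal endomorphism algebra is due to Ostrik (\cite{Os}, \cite[\S4.1]{BO}). Our matrix entries are versions of the framed excursion operators of Lafforgue and Zhu \cite{LZ}, and their traces are excursion operators in the sense of \cite{La}. The ring $R$ is, in the end, the one reached in \cite[\S A.5]{JY}. An analogue of Theorem \ref{th:alg} for monoidal categories is \cite[Proposition 1]{Be}. A far more general spectral decomposition, which we do not use, is proved in \cite{AGKRRV}.

The strategy of \S\ref{ss:cells}--\ref{ss:proof3}, which combines central sheaves, exactness and cells, is that of \cite[\S4]{Yun16}. Our contribution to part (3) is \S\ref{ss:orbit} and the observation that it supplies enough exactness.

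\subsection{Notation and preliminaries}

\sss{Groups}
Let $k$ be a finite field, $t$ the coordinate on $\Pone_k$, and $F_x\supset\cO_x$ the local field and local ring at a point $x$. Fix a split maximal torus $T\subset G$, and let $\tilW=\Wa\rtimes\Omega$ be the extended affine Weyl group. The dual group $\dG$ is taken over $\Qlbar$, where $\ell\ne\mathrm{char}(k)$.

\sss{Sheaves}
Sheaves have coefficients in $\Qlbar$, functors are derived, and $D(-)$ is the ordinary (non-equivariant) constructible derived category. A \emph{clean extension} along a locally closed embedding $j$ is a complex $j_!\cF$ for which $j_!\cF\to j_*\cF$ is an isomorphism. We use two theorems from \cite{BBD} (see \cite{Su} for stacks). By Artin's theorem, if $f$ is affine then $f_*$ is right t-exact and $f_!$ is left t-exact. By the decomposition theorem, the direct image of a pure perverse sheaf under a proper representable map is, over $\kbar$, a sum of shifted simple perverse sheaves.

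\section{Automorphic sheaves and Hecke operators}\label{s:sheaves}
In this section we prove Theorem \ref{th:main}(1), and we encode the Hecke operators by an action of $\Rep(\dG)$ on $\cP^{ss}$ together with monodromy operators.

\subsection{Euphotic automorphic data}\label{ss:data}

\sss{The data}
Let $\bP_\infty\subset G(F_\infty)$ be a standard parahoric subgroup. Let $\bP_\infty\supset\bP_\infty^+\supset\bP_\infty^{++}$ be the beginning of its Moy--Prasad filtration at the barycenter of its facet. Then $\bP_\infty/\bP_\infty^{++}=L\ltimes V_\bP$, with $L$ reductive and $V_\bP$ a representation of $L$. Let $\psi\in V_\bP^*$ have closed $L$-orbit and stabilizer $L_\psi$. Choose a Borel subgroup $B_\psi\subset L_\psi^\circ$, with quotient torus $T_\psi$, and a character $\chi:T_\psi(k)\to\Qlbar^\times$.

Let $\bP_0\subset G(F_0)$ be the parahoric opposite to $\bP_\infty$. Its reductive quotient is again $L$. Let $\bQ_0\subset\bP_0$ be the preimage of a parabolic subgroup $Q\subset L$ containing $T$. We write $W_\bQ\subset W_\bP\subset\Wa$ for the Weyl groups of $\bQ_0$ and $\bP_0$.

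From now on everything is base changed to $\kbar$. The connected solvable group $M=B_\psi\ltimes V_\bP$ acts on $\Bun$ through the level structure at $\infty$. It carries the rank one character sheaf $\cL=\cK_\chi\bt\AS_\psi$, the product of the Kummer sheaf of $\chi$ and the pullback by $\psi$ of a fixed nontrivial Artin--Schreier sheaf. \emph{Equivariant} will mean $(M,\cL)$-equivariant, and $\cP$ is the category of equivariant perverse sheaves on $\Bun$. As $M$ is connected, $\cP$ is a full subcategory of all perverse sheaves, closed under subquotients.

\sss{Strata}\label{sss:strata}
Put $\Gamma_0=G(\kbar[t,t^{-1}])\cap\bQ_0$. We recall the Birkhoff decomposition (\cite[Proposition 1.1]{HNY}, \cite[\S3.1]{Yun16}). The points of $\Bun$ form the groupoid $\bP_\infty^{++}\backslash G(F_\infty)/\Gamma_0$, and their automorphism groups are connected. The orbits of $L\ltimes V_\bP$ are the locally closed substacks $\Bun_w$ through the points $\dot w$, for $w\in W_\bP\backslash\tilW/W_\bQ$. The components of $\Bun$ are indexed by $\Omega$, and $\Bun_w$ lies in the one given by the image of $w$.

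The image of $\bP_\infty\cap\dot w\Gamma_0\dot w^{-1}$ in $L\ltimes V_\bP$ has the form $Q_w\ltimes V_w$, where $Q_w$ is parabolic and $V_w$ is a linear subspace. Thus $\Bun_w$ maps to $L/Q_w$, and the fibers are the $V_\bP$-orbits. Consider the Hessenberg variety
\[
Y_w=\{gQ_w\in L/Q_w\mid \psi(gV_w)=0\}.
\]
Let $\cY_w\subset\Bun_w$ be its preimage, and put $\cY=\bigsqcup_{w\in\Omega}\cY_w$.

In $\Bun'=\Bun_G(\bP_0,\bP_\infty^{++})$ the orbit of the trivial bundle is an open substack isomorphic to $V_\bP$. Its preimage in $\Bun$ is the variety $\cY_1=\Bun_1\cong V_\bP\times L/Q$.

\begin{defn}[{\cite[Definition 3.4.1]{JY}}]\label{d:euphotic}
The datum $(\bP_\infty,\psi,\chi,\bQ_0)$ is \emph{euphotic} if:
\begin{enumerate}
\item[(E1)] for $w\in\Omega$, the group $B_\psi$ has an open orbit on $Y_w$ with finite stabilizers;
\item[(E2)] for $w\notin W_\bP\Omega W_\bQ$ and $y\in Y_w(\kbar)$, the sheaf $\cK_\chi$ is nontrivial on the image of $\Stab_{B_\psi}(y)^\circ$ in $T_\psi$.
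\end{enumerate}
\end{defn}
Here (E2) combines conditions (2) and (3) of \emph{loc.\ cit.} We assume from now on that the datum is euphotic. Of (E1) we shall only use that $B_\psi$ has an open orbit on $Y_1=L/Q$.

\subsection{Equivariant sheaves}
Let $S$ be a point or $\Gm$, with trivial $M$-action.

\begin{lemma}\label{l:clean}
Every equivariant perverse sheaf $\cF$ on $S\times\Bun$ is a clean extension from $S\times\cY$.
\end{lemma}
\begin{proof}
Every $M$-orbit outside $\cY$ contains a point $y=g\dot w$ with $g\in L$. We claim that $\cL$ is nontrivial on some connected subgroup $H\subset M$ fixing $y$. If $gQ_w\notin Y_w$, take $H=gV_w$. Otherwise $w\notin W_\bP\Omega W_\bQ$, and by (E2) we may take a maximal torus of $B_\psi\cap gQ_wg^{-1}$.

For $s\in S$, the pullback of $\cF$ under $h\mapsto(s,hy)$ is $\cL|_H\ot\cF_{(s,y)}$. Its cohomology sheaves are also constant, since $H$ fixes $y$ and $\Aut(y)$ is connected. Hence $\cF_{(s,y)}=0$. The same holds for the Verdier dual of $\cF$, with $\cL^{-1}$ in place of $\cL$.
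\end{proof}

Consequently such sheaves have finite length, and we may study them on any open substack of finite type containing $S\times\cY$. For an $M$-orbit $O\subset\Bun$ and an irreducible equivariant local system $\xi$ on $O$, let $\IC(O,\xi)\in\cP$ be the intermediate extension of $\xi[\dim O]$.

\begin{lemma}\label{l:simple}
Each orbit $O$ carries finitely many such $\xi$, all with finite monodromy. Suppose the stalks of a simple equivariant perverse sheaf on $S\times\Bun$ vanish over all but finitely many orbits. Then the sheaf has the form $\cF\bt\IC(O,\xi)$, with $\cF$ simple perverse on $S$.
\end{lemma}
\begin{proof}
The sheaf $\cL$ becomes trivial on a finite connected cover $\widetilde M\to M$ coming from the Lang isogeny. Let $C$ be the finite group of components of the automorphism group of the unique point of $[\widetilde M\backslash O]$. For $S'\subset S$ locally closed and connected, an equivariant local system on $S'\times O$ comes from a representation of $\pi_1(S')\times C$. Taking $S'$ to be a point gives the first claim. A simple sheaf as in the statement is the intermediate extension of an irreducible equivariant local system on some $S'\times O$. The second claim follows because irreducible representations of $\pi_1(S')\times C$ are external products.
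\end{proof}

Since $\xi$ has finite monodromy, $\IC(O,\xi)$ descends to a pure sheaf over a finite field. The decomposition theorem therefore applies to its Hecke transforms.

\subsection{Hecke operators}

\sss{Recollections}\label{sss:hecke}
We refer to \cite[\S4.2]{Yun14} for the standard facts in this paragraph. The stack $\Hk$ classifies a point $x\in\Aone$, two bundles $\cE,\cE'\in\Bun$, and an isomorphism between them away from $x$ that respects the level structures there. Let $\hl$ and $\hr$ record $\cE$ and $\cE'$. Put $\bK_0=\bQ_0$, and $\bK_x=G(\cO_x)$ for $x\ne0$. Over a fixed $x$, the map $\hl:\Hk_x\to\Bun$ is a fibration with fiber $G(F_x)/\bK_x$, locally trivial in the smooth topology, and $\hr$ is ind-proper. A $\bK_x$-equivariant complex $\cK$ on this fiber acts on $D(\Bun)$ by
\[
\cA*\cK=\hr_!(\cA\tbt\cK),
\]
where $\tbt$ is the twisted external product along $\hl$. This is a right action for convolution.

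Taking for $\cK$ the Satake sheaf $\IC_V$ and letting $x$ vary in $\Gm$ defines $\bT_V(\cA)\in D(\Gm\times\Bun)$.\footnote{In \cite{JY} the sheaf $\IC_V$ is placed along $\hr$. This twists $V$ by the Chevalley involution, which fixes every unipotent class, so Theorem \ref{th:main} is unaffected.} This complex is universally locally acyclic over $\Gm$, because $\cA\tbt\IC_V$ is. All these functors preserve equivariance. By fusion, the complex $\bT_V\bT_{V'}(\cA)$ on $\Gm^2\times\Bun$ restricts to $\bT_{V\ot V'}(\cA)$ on the diagonal. Exchanging the two copies of $\Gm$ identifies it with $\bT_{V'}\bT_V(\cA)$, and on the diagonal this identification is induced by $V\ot V'\cong V'\ot V$. In particular
\[
V\star\cA:=\bT_V(\cA)|_{\{1\}\times\Bun}
\]
is an action of $\Rep(\dG)$ on $D(\Bun)$. An irreducible $V$ translates the components of $\Bun$ by its central character, viewed in $\Omega$.

\begin{lemma}\label{l:exact}
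Let $\cA\in\cP$, and let $\cK$ be a $\bK_x$-equivariant perverse sheaf on $G(F_x)/\bK_x$. Then $\cA*\cK$ is perverse in each of the following cases:
\begin{enumerate}
\item $\cA$ is a clean extension from a locally closed substack that is an affine scheme;
\item $x\ne0$ and $\cA$ is supported on the neutral component.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal H\subset\Hk_x$ be the closed substack defined by the support of $\cK$. We first show that the finite type morphism $(\hl,\hr):\mathcal H\to\Bun\times\Bun$ is affine. Take $\cE,\cE'\in\Bun(S)$ with $S$ affine. Isomorphisms of the underlying torsors over $(\Pone-x)\times S\cong\Aone_S$ are the sections of an affine scheme of finite type over $\Aone_S$. They are thus tuples of polynomials subject to algebraic equations, and those of degree at most $n$ form an affine scheme. The fiber of $\mathcal H$ over $S$ is quasi-compact, and it is closed in the union of these schemes. It is therefore closed in one of them, hence affine.

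Now let $\cA$ be a clean extension from $U$, and let $f:\hl^{-1}(U)\cap\mathcal H\to\Bun$ be the restriction of $\hr$. Then $\cA\tbt\cK$ is the clean extension of a perverse sheaf $\cF$ on the source of $f$. As $\hr$ is proper on $\mathcal H$, we get $\cA*\cK=f_!\cF=f_*\cF$. By Artin's theorem it suffices to show that $f$ is affine.

In case (1), $f$ is an affine map to $U\times\Bun$ followed by the affine projection to $\Bun$. In case (2) take $U=\cY_1$. Since $x\ne0$, the map $f$ is then a base change of the analogous map for $V_\bP\subset\Bun'$, which is affine by the argument of case (1).
\end{proof}

\begin{prop}\label{p:hecke}
The category $\cP$ has finitely many simple objects. For $\cA\in\cP^{ss}$, the complex $\bT_V(\cA)$ is a finite direct sum of objects $E\bt\cB$, with $E$ an irreducible local system on $\Gm$ and $\cB\in\cP$ simple.
\end{prop}
\begin{proof}
By (E1), $L/Q$ is a spherical $L_\psi^\circ$-variety, so it has finitely many $B_\psi$-orbits \cite{Br,Kn}. By Lemmas \ref{l:clean} and \ref{l:simple}, the neutral component carries finitely many simple objects $\cA_1,\dots,\cA_r$. Each $V\star\cA_i$ lies in $\cP$ by Lemma \ref{l:exact}(2).

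Fix a component, and an irreducible $U\in\Rep(\dG)$ that translates it to the neutral one. Let $\cB=\IC(O,\xi)$ be supported on this component. By the decomposition theorem, $U\star\cB$ is a sum of shifts of the $\cA_i$. Since $\cB$ is a simple summand of $U^\vee\star U\star\cB$, it is a summand of some $U^\vee\star\cA_i$. This has two consequences. First, $V\star\cB$ is a summand of $(V\ot U^\vee)\star\cA_i$, so it is perverse. Second, there are only finitely many pairs $(O,\xi)$. Hence Lemma \ref{l:simple} applies to every simple equivariant perverse sheaf, and the first assertion follows.

By the decomposition theorem and Lemma \ref{l:simple}, $\bT_V(\cA)$ is a sum of objects $\cF\bt\cB[n]$ with $\cF$ and $\cB$ simple perverse. Local acyclicity forces $\cF=E[1]$ for a local system $E$. Perversity of $V\star\cA$ forces $n=-1$.
\end{proof}

Together with Lemma \ref{l:clean}, this proves Theorem \ref{th:main}(1).

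\subsection{Monodromy operators}\label{ss:operators}
Let $\Pi=\pi_1(\Gm,1)$. Call a complex on $\Gm^n\times\Bun$ \emph{split} if it is a finite sum of objects $E\bt\cB$, with $E$ a local system and $\cB\in\cP$ simple. Its restriction to $\{1\}\times\Bun$ is $\bigoplus E_1\ot\cB$, on which $\pi_1(\Gm^n,1)$ acts. In the K\"unneth formula
\[
\Hom(E\bt\cB,E'\bt\cB'[i])=\bigoplus_{a+b=i}\Ext^a(E,E')\ot\Ext^b(\cB,\cB'),
\]
restriction to $\{1\}\times\Bun$ kills the terms with $a>0$, and it identifies $\Hom(E,E')$ with the $\pi_1$-equivariant maps $E_1\to E'_1$. So for split $\cF$ and $\cF'$, any morphism $\cF\to\cF'[i]$ restricts to a $\pi_1$-equivariant one. For $i=0$ restriction is a bijection onto the $\pi_1$-equivariant morphisms.

By Proposition \ref{p:hecke}, $\bT_V(\cA)$ is split for $\cA\in\cP^{ss}$. It is therefore determined by the object $V\star\cA\in\cP^{ss}$ with its action of $\Pi$. We write $\g_{V,\cA}$ for the action of $\g\in\Pi$. These operators have the following properties.
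\begin{enumerate}
\item[(M1)] They are natural in $V$. They commute with $V\star f$ for every morphism $f:\cA\to\cA'[i]$ with $\cA,\cA'\in\cP^{ss}$.
\item[(M2)] $\g_{V\ot V',\cA}=\g_{V,V'\star\cA}\circ(V\star\g_{V',\cA})$.
\item[(M3)] The symmetry $V\ot V'\cong V'\ot V$ carries $\g_{V,V'\star\cA}$ to $V'\star\g_{V,\cA}$.
\end{enumerate}
We have just proved (M1). For the others, note that $\bT_V\bT_{V'}(\cA)$ is a sum of objects $E\bt E'\bt\cB$. On its restriction to $(1,1)$, the two copies of $\Pi$ act by $\g_{V,V'\star\cA}$ and $V\star\g_{V',\cA}$. Thus (M2) and (M3) are the two fusion properties of \S\ref{sss:hecke}.

\section{Eigen local systems}\label{s:eigen}
In this section we prove Theorem \ref{th:main}(2). The argument is purely algebraic.

\subsection{The category generated by a simple object}
For a simple $\cA\in\cP$, let $\cP_\cA\subset\cP^{ss}$ consist of the direct summands of the objects $V\star\cA$.

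\begin{theorem}\label{th:alg}
There is a continuous semisimple homomorphism $\rho:\Pi\to\dG(\Qlbar)$, with centralizer $K\subset\dG$, and an action $\bu$ of $\Rep(K)$ on $\cP_\cA$ with the following properties.
\begin{enumerate}
\item The action $\star$ is isomorphic to the pullback of $\bu$ along $\Rep(\dG)\to\Rep(K)$.
\item Under this isomorphism $\g_{V,\cB}=\rho(\g)\bu\mathrm{id}_\cB$ for all $\g$, $V$ and $\cB\in\cP_\cA$.
\item For $\cB\ne0$ the functor $N\mapsto N\bu\cB$ is faithful.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{th:alg}}\label{ss:proofalg}

\sss{The algebra $A$}
For $\cB\in\cP_\cA$ let $\Phi(\cB)=\bigoplus_U U\ot\Hom(U\star\cA,\cB)$, where $U$ runs over the irreducible representations of $\dG$. This rational $\dG$-module is characterized by
\[
\Hom_{\dG}(U,\Phi(\cB))=\Hom(U\star\cA,\cB),\qquad U\in\Rep(\dG).
\]
Put $A=\Phi(\cA)$. To maps $f:U\star\cA\to\cB$ and $g:U'\star\cA\to\cA$ we attach $f\circ(U\star g):(U\ot U')\star\cA\to\cB$. This makes $A$ an associative algebra with $\dG$-action, and $\Phi(\cB)$ a $\dG$-equivariant right $A$-module. Since $V^\vee\star(-)$ is adjoint to $V\star(-)$, the assignment $f\mapsto V\star f$ gives an isomorphism $V\ot\Phi(\cB)\cong\Phi(V\star\cB)$. Moreover
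\[
\Hom(V\star\cA,\cB)=\Hom_{\dG}(V,\Phi(\cB))=\Hom_{A,\dG}(V\ot A,\Phi(\cB)).
\]
So $\Phi$ identifies $\cP_\cA$ with the category of direct summands of the equivariant modules $V\ot A$, and it turns $\star$ into $\ot$. We use this identification from now on.

Since $\cA$ is simple, $A^{\dG}=\End(\cA)=\Qlbar$. Also every nonzero map $U\star\cA\to\cA$ is a split surjection, which means that
\begin{equation}\label{eq:simple}
UA=A\quad\text{for every nonzero finite-dimensional $\dG$-submodule }U\subset A.
\end{equation}

\sss{The monodromy matrices have central entries}\label{sss:central}
Let $(v_i)$ be a basis of $V$. The automorphism $\g_{V,\cA}$ of $V\ot A$ is given by a matrix $r_V(\g)=(r_{ij})\in(\End(V)\ot A)^{\dG}$:
\[
v_j\ot a\longmapsto\sum_i v_i\ot r_{ij}a.
\]
Let $u\in A$, and let $U\subset A$ be a finite-dimensional submodule containing $u$. By (M3), $\g_{V,U\star\cA}$ sends $v_j\ot u\ot1$ to $\sum_i v_i\ot u\ot r_{ij}$. Applying (M1) to the multiplication map $U\ot A\to A$ gives
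\[
\sum_i v_i\ot u\,r_{ij}=\sum_i v_i\ot r_{ij}\,u.
\]
Hence the $r_{ij}$ are central.

Let $R\subset A$ be the subalgebra generated by the entries of all the $r_V(\g)$. It is central and $\dG$-stable, and $R^{\dG}=\Qlbar$. It is reduced: otherwise its nilradical would contain a submodule $U$ as in \eqref{eq:simple}, and the ideal $UA=A$ would be nilpotent. For every $\cB$, the operator $\g_{V,\cB}$ is multiplication by $r_V(\g)$ on $V\ot\Phi(\cB)$. Indeed this holds for $\cB=U\star\cA$ by (M3), and it passes to summands by (M1).

By (M1) and (M2), the matrices $r_V(\g)$ are natural in $V$ and satisfy $r_{V\ot V'}(\g)=r_V(\g)\ot r_{V'}(\g)$. By Tannakian duality they define a homomorphism
\[
r:\Pi\longrightarrow\dG(R).
\]
Choose $V$ whose matrix coefficients generate $\cO(\dG)$. Then $R$ is generated by the entries of the $r_V(\g)$ for this one $V$. These matrices lie in the finite-dimensional space $\End(V\star\cA)$, so $R$ is finitely generated.

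\sss{The variety $X=\Spec R$ is one orbit}
Evaluating $r$ at $z\in X(\Qlbar)$ gives $\rho_z:\Pi\to\dG(\Qlbar)$. The map $z\mapsto\rho_z$ is injective by the definition of $R$. It is equivariant for conjugation, since the $r_V(\g)$ are invariant. Thus the stabilizer of $z$ is the centralizer of $\rho_z$.

Write $V_z$ for $V$ with the action of $\Pi$ through $\rho_z$. Any element of the group algebra $\Qlbar[\Pi]$ that kills $V\star\cA$ also kills $V_z$. By Proposition \ref{p:hecke}, the image of $\Qlbar[\Pi]$ in $\End(V\star\cA)$ is $\prod_E\End(E_1)$, the product over the irreducible local systems $E$ occurring in $\bT_V(\cA)$. So $V_z$ is a direct sum of copies of these $E_1$. In particular $\rho_z$ is continuous and semisimple.

The trace of $r_V(\g)$ lies in $R^{\dG}=\Qlbar$. Hence the character of $V_z$, and with it the isomorphism class of $V_z$, is independent of $z$. For the adjoint representation $V$, the space $V_z^\Pi$ is the Lie algebra of the stabilizer of $z$. Therefore all $\dG$-orbits in $X$ have the same dimension, so all of them are closed. Invariant functions separate closed orbits, and $R^{\dG}=\Qlbar$, so there is only one orbit. Fix a point $z$, put $\rho=\rho_z$, and let $K$ be its centralizer. Then $X=\dG/K$.

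\sss{The action of $\Rep(K)$}
Taking the fiber at $z$ is a tensor equivalence from equivariant vector bundles on $X$ to $\Rep(K)$. Denote its inverse by $N\mapsto\widetilde N$, and view $\widetilde N$ as an $R$-module. For $V\in\Rep(\dG)$ we have $\widetilde V=V\ot R$. Since $X$ is affine and $\dG$ is reductive, surjections of equivariant vector bundles split. So $\Rep(K)$ is semisimple, and each $\widetilde N$ is a summand of some $V\ot R$. Hence
\[
N\bu\cB:=\widetilde N\ot_R\Phi(\cB)
\]
lies in $\cP_\cA$. This is an action of $\Rep(K)$ satisfying (1). Property (2) holds because the automorphism $r_V(\g)$ of $V\ot R$ has fiber $\rho(\g)$ at $z$. Finally, if $N\ne0$ then $\cB$ is a summand of $N^\vee\bu N\bu\cB$, so $N\bu\cB\ne0$ when $\cB\ne0$. By semisimplicity this gives (3).\qed

\subsection{Proof of Theorem \ref{th:main}(2)}
For simple objects the relation $\cB\in\cP_\cA$ is reflexive and transitive. It is symmetric because $\Hom(V\star\cA,\cB)=\Hom(\cA,V^\vee\star\cB)$. Let $\Sigma$ be the finite set of equivalence classes, and put $\cP_\s=\cP_\cA$ for $\cA\in\s$. Then $\cP^{ss}=\bigoplus_\s\cP_\s$.

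Let $\rho_\s$ be given by Theorem \ref{th:alg}, and let $E_\s$ be the corresponding $\dG$-local system, so that $\dG_\s=K$. As a representation of $\Pi\times\dG_\s$ we have $V=\bigoplus_E E_1\ot[E_\s(V):E]$. For $\cB\in\cP_\s$, Theorem \ref{th:alg} therefore gives a functorial $\Pi$-equivariant isomorphism
\[
V\star\cB\cong\bigoplus_E E_1\ot\big([E_\s(V):E]\bu\cB\big).
\]
By \S\ref{ss:operators} this is equivalent to \eqref{eq:hecke}.

An $E_2$-action in the sense of \cite[\S A.2]{JY} is a system of actions of $\Rep(\dG_\s)^{\bt I}$, for all finite sets $I$, compatible with maps and disjoint unions of these sets. We obtain one by pulling $\bu$ back along the symmetric monoidal functors $\ot:\Rep(\dG_\s)^{\bt I}\to\Rep(\dG_\s)$.\qed

\begin{remark}
In \cite[Theorem 4.2.2]{JY}, part (2) is also stated for a quasi-split group that splits over the $\mu_e$-cover of $\Gm$. The same proof applies. The operators $\bT_V$ then live on this cover, and they descend to $\Gm$ when $V$ is a representation of $\LG=\dG\rtimes\mu_e$. Using these $V$ in \S\ref{sss:central} gives $r:\Pi\to\LG(R)$. The rest of \S\ref{ss:proofalg} yields $\rho:\Pi\to\LG(\Qlbar)$ and an action of $\Rep(K)$, where $K$ is the centralizer of $\rho$ in $\dG$. Let $E_\s$ be the restriction of $\rho$ to the cover. Then $K=\dG_\s^{\mu_e}$, and restriction to $K$ gives the required $\mu_e$-invariant action of $\Rep(\dG_\s)$. Formula \eqref{eq:hecke} holds for all $V\in\Rep(\dG)$, since each is a summand of a representation of $\LG$.
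\end{remark}

\section{Local monodromy}\label{s:mono}
In this section we prove Theorem \ref{th:main}(3). We first find a sheaf on which the Hecke operators at $0$ are exact, and then compute the monodromy on that sheaf.

\subsection{Clean extensions from one orbit}\label{ss:orbit}
Write $\s\approx\s'$ if $\rho_\s$ and $\rho_{\s'}$ have the same character on every $V\in\Rep(\dG)$. By semisimplicity this means $E_\s(V)\cong E_{\s'}(V)$ for all $V$.

\begin{lemma}\label{l:ext}
Let $\cA\in\cP_\s$ and $\cA'\in\cP_{\s'}$. If there is a nonzero morphism $e:\cA\to\cA'[1]$, then $\s\approx\s'$.
\end{lemma}
\begin{proof}
Consider the composite of coevaluation, monodromy and evaluation
\[
\cA\longrightarrow V\star V^\vee\star\cA\xrightarrow{\ \g_{V,V^\vee\star\cA}\ }V\star V^\vee\star\cA\longrightarrow\cA.
\]
By Theorem \ref{th:alg} it is the scalar $\tr(\rho_\s(\g),V)$. By (M1), $e$ intertwines it with the same composite for $\cA'$. So the two scalars agree.
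\end{proof}

\begin{prop}\label{p:flat}
For each $\s$ there are $\s'\approx\s$ and a simple $\cA\in\cP_{\s'}$ such that $\cA*\cK$ is perverse for every $\bQ_0$-equivariant perverse sheaf $\cK$ on $G(F_0)/\bQ_0$.
\end{prop}
\begin{proof}
The category $\bigoplus_{\s'\approx\s}\cP_{\s'}$ is Hecke-stable, so it has simple objects on the neutral component. Among them choose $\cA=\IC(O,\xi)$ with $\dim O$ minimal. The orbit $O\subset\cY_1$ is a homogeneous variety under a connected solvable group, so it is affine. As $\Bun$ has affine diagonal, the embedding $j:O\to\Bun$ is affine. Hence $\Delta=j_!\xi[\dim O]$ and $\nabla=j_*\xi[\dim O]$ lie in $\cP$.

Suppose the kernel of $\Delta\to\cA$ has a simple quotient $\cA'$. Then $\cA'$ is supported on the boundary of $O$, so $\Hom(\Delta,\cA')=0$. The resulting extension of $\cA$ by $\cA'$ is a quotient of $\Delta$, so it does not split. By Lemma \ref{l:ext} this contradicts the minimality of $\dim O$. Thus $\Delta=\cA$, and dually $\cA=\nabla$. Now apply Lemma \ref{l:exact}(1).
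\end{proof}

\begin{remark}\label{r:gap}
The proof of \cite[Proposition 4.3.2]{JY} derives exactness on all of $\cP$ from the assertion that the Hecke correspondence at $0$, restricted to $\Bun_1$ on both sides, has ind-affine fibers. These fibers contain the projective variety $\bP_0/\bQ_0=L/Q$. As written, that argument therefore seems to cover only the case $\bQ_0=\bP_0$. Passing to a single orbit restores affineness.
\end{remark}

\subsection{Central sheaves and cells}\label{ss:cells}
Choose an Iwahori subgroup $\bI\subset\bQ_0$ containing $T$. The projection
\[
\pi:\Fl=G(F_0)/\bI\longrightarrow\Fl_\bQ=G(F_0)/\bQ_0
\]
is smooth and proper, of relative dimension $\nu$ equal to the length of $w_\bQ$. For $w\in\Wa$ let $C_w$ be the IC sheaf of the corresponding Schubert variety in $\Fl$. The simple $\bQ_0$-equivariant perverse sheaves on the neutral component of $\Fl_\bQ$ are indexed by the $w\in\Wa$ that are longest in $W_\bQ wW_\bQ$. We denote them by $\IC_w$, so that $\pi^*\IC_w[\nu]=C_w$. The unit for convolution is $\delta=\IC_{w_\bQ}$.

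Let $I_0$ be the inertia group at $0$, mapped to $\Pi$ by a choice of path. Let $\tau\in I_0$ lift a topological generator of the tame quotient.

\sss{Central sheaves}\label{sss:gaitsgory}
Consider modifications, at a moving point of $\Aone$, of the trivial bundle with level $\bI$ or $\bQ_0$ at $0$. They form ind-proper families in which the affine Grassmannian degenerates to $\Fl$ or $\Fl_\bQ$ (see \cite{Zh}). Let $Z(V)$ and $Z_\bQ(V)$ be the nearby cycles of $\IC_V$ in these families. They are perverse sheaves with an action of $I_0$, equivariant under $\bI$ and $\bQ_0$ respectively. By proper base change $Z_\bQ(V)=\pi_*Z(V)$.

Gaitsgory \cite{Ga} proved that $I_0$ acts on $Z(V)$ tamely and unipotently. He also proved that for every $\bI$-equivariant perverse $\cK$, the convolution $Z(V)*\cK$ is perverse and isomorphic to $\cK*Z(V)$, compatibly with $I_0$ (see also \cite[\S3.2]{BO}).

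For $\cK$ on $\Fl_\bQ$ we have $\pi^*(Z_\bQ(V)*\cK)=Z(V)*\pi^*\cK$. Hence $Z_\bQ(V)*\cK$ is perverse for every $\bQ_0$-equivariant perverse $\cK$. Taking $\cK=\delta$ gives
\begin{equation}\label{eq:pull}
\pi^*Z_\bQ(V)[\nu]\cong C_{w_\bQ}*Z(V).
\end{equation}

For $\cA\in\cP^{ss}$ there is an $I_0$-equivariant isomorphism (compare \cite[\S4.3]{HNY})
\begin{equation}\label{eq:nearby}
V\star\cA\cong\cA*Z_\bQ(V).
\end{equation}
Indeed, $\bT_V(\cA)$ is split, so the left side is its nearby cycles at $0$. These can also be computed on $\Hk$. Choosing a trivialization of $\cE$ to high order at $x$ defines a smooth cover with connected fibers, on which $\cA\tbt\IC_V$ becomes a smooth pullback of $\cA\bt\IC_V$. Nearby cycles commute with smooth pullback and with $\cA\bt(-)$, and pullback to the cover is fully faithful on perverse sheaves. So the nearby cycles of $\cA\tbt\IC_V$ are $\cA\tbt Z_\bQ(V)$. Proper pushforward along $\hr$ gives \eqref{eq:nearby}.

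\sss{Bezrukavnikov's theorem}
Let $c$ be a two-sided cell and $d\in c$ a distinguished involution. Let $u_c\in\dG$ lie in the unipotent class attached to $c$ by Lusztig \cite[Theorem 4.8]{Lu89}. We use the following theorem (\cite[Theorems 1 and 2]{Be}, as stated in \cite[\S3.4]{BO}). Work modulo the Serre subcategory generated by the simple objects in cells strictly below $c$. Then the subquotients of the sheaves $C_d*Z(V)$ form a category equivalent to $\Rep(H_d)$, for a subgroup $H_d\subset\dG$ centralizing $u_c$. The equivalence sends $C_d*Z(V)$ to $V|_{H_d}$, and the monodromy to $u_c$.

The element $w_\bQ$ is a distinguished involution. Put $u_\bQ=u_{c_\bQ}$, and let $\cK_{V,n}\subset Z_\bQ(V)$ be the image of $(\tau-1)^n$. Suppose $V$ has trivial central character, so that $Z_\bQ(V)$ lives on the neutral component. Then the theorem and \eqref{eq:pull} give
\begin{equation}\label{eq:bez}
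(u_\bQ-1)^nV=0\iff\cK_{V,n}\text{ has no constituent }\IC_w\text{ with }w\in c_\bQ.
\end{equation}

\begin{lemma}\label{l:cells}
Let $w\in\Wa$ be longest in $W_\bQ wW_\bQ$.
\begin{enumerate}
\item If $w\in c_\bQ$, then $\delta$ is a summand of $\IC_w*\IC_{w^{-1}}$.
\item If $w\notin c_\bQ$, then $\IC_w[i]$ is a summand of $\IC_w*\IC_d$ for some $d$ and some $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the following properties of Lusztig's $a$-function \cite[Chapters 8 and 13--15]{Lu03}. We have $a(w_\bQ)=\nu$, and $a$ is constant on two-sided cells, which are stable under inversion. If $y\le_Ly'$ then $a(y)\ge a(y')$, with equality only if $y$ and $y'$ lie in the same left cell. The left cell of $y$ contains a unique distinguished involution $d$, which has the same right descent set as $y$. Finally, $C_d[a(y)]$ is a summand of $C_{y^{-1}}*C_y$, and $C_y[a(y)]$ is a summand of $C_y*C_d$ (properties P13 and P7 there).

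For $x,y$ longest in their double cosets we have
\[
C_x*C_y\cong\pi^*(\IC_x*\IC_y)[\nu]\ot H^*(\bQ_0/\bI)[\nu].
\]
The last factor lives in degrees $-\nu,\dots,\nu$, both extremes included. By the definition of $a$, no $C_z[i]$ with $i>a(z)$ occurs on the left. So if $C_z[a(z)]$ is a summand of $C_x*C_y$, then $\IC_z[a(z)-\nu]$ is a summand of $\IC_x*\IC_y$.

Both $w$ and $w^{-1}$ are $\le_Lw_\bQ$. If $w\in c_\bQ$, then $w^{-1}$ lies in the left cell of $w_\bQ$, and taking $y=w^{-1}$ gives (1). Otherwise $a(w)>\nu$. Let $d$ be the distinguished involution in the left cell of $w$. Having the same right descent set as $w$, the involution $d$ is longest in its double coset. This gives (2) with $i=a(w)-\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}(3)}\label{ss:proof3}
Fix $\s$, and take $\cA$ as in Proposition \ref{p:flat}. Then $\cK\mapsto\cA*\cK$ is an exact functor on $\bQ_0$-equivariant perverse sheaves. By Theorem \ref{th:alg}, \eqref{eq:nearby} and $\s'\approx\s$, an element of $\Qlbar[I_0]$ acts by zero on $V$ through $\rho_\s$ if and only if it acts by zero on $\cA*Z_\bQ(V)$. By \S\ref{sss:gaitsgory}, $\rho_\s$ is therefore tame at $0$, and $u=\rho_\s(\tau)$ is unipotent.

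Let $V$ have trivial central character. We claim that for every constituent $\IC_w$ of $Z_\bQ(V)$,
\begin{equation}\label{eq:claim}
\cA*\IC_w\ne0\iff w\in c_\bQ.
\end{equation}
If $w\in c_\bQ$, then $\cA$ is a summand of $\cA*\IC_w*\IC_{w^{-1}}$ by Lemma \ref{l:cells}(1), so $\cA*\IC_w\ne0$. Suppose $w\notin c_\bQ$, and take $d$ and $i>0$ as in Lemma \ref{l:cells}(2). The perverse sheaf $\cA*\IC_w$ is a subquotient of $\cA*Z_\bQ(V)$. The latter is semisimple by \eqref{eq:nearby}, so this subquotient is a summand. Hence $\cA*\IC_w[i]$ is a summand of $\cA*(Z_\bQ(V)*\IC_d)$, which is perverse. As $i\ne0$, this forces $\cA*\IC_w=0$, and the claim is proved.

By exactness, $\cA*\cK_{V,n}$ is the image of $(\tau-1)^n$ on $\cA*Z_\bQ(V)$. Using \eqref{eq:claim} and \eqref{eq:bez}, we obtain
\[
(u-1)^nV=0\iff\cA*\cK_{V,n}=0\iff(u_\bQ-1)^nV=0.
\]
Let $h$ and $h_\bQ$ be the dominant Jacobson--Morozov cocharacters of $u$ and $u_\bQ$. On the irreducible representation of highest weight $\lambda$, the largest Jordan block of $u$ has size $\langle\lambda,h\rangle+1$, and likewise for $u_\bQ$. So $\langle\lambda,h\rangle=\langle\lambda,h_\bQ\rangle$ for all dominant $\lambda$ in the root lattice of $\dG$, whence $h=h_\bQ$. A unipotent class is determined by this cocharacter, so $u$ is conjugate to $u_\bQ$.\qed

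\end{document}
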